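# Real-Time Monitors for First-Order Properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A runtime monitor often follows many objects at once, and one event can change the status of all of them. We determine when such a monitor can still work in real time and explain the violations it finds. Our specifications are built from events with data, quantifiers, and finite automata. They include first-order past-time temporal logic, parametric trace slicing, and finite-state quantified event automata. We prove a dichotomy. If the quantifiers are nested hierarchically, there is a monitor with constant worst-case time per event, which reports the last $h$ relevant transitions of any automaton instance in $O(h)$ time. For every other arrangement of quantifiers and variables, some choice of automata forces $\Omega(\log n/\log\log n)$ time per event in the cell-probe model, where $n$ is the number of data values. For trace slicing with error traces we also find the exact exponent on pointer machines: the time per event is $n^{w\pm o(1)}$, for an integer $w$ that can be read off the event signature. No bound relies on an unproved hypothesis.

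## 1 Introduction

In runtime verification, events usually carry data: they say which file was opened, or which iterator was advanced. A property then speaks about all combinations of objects. For example, an iterator must not be advanced after its collection has been modified. This bug is described by

$$\exists\{c,i\}\;\; A\big(\mathit{create}(c,i),\ \mathit{update}(c),\ \mathit{next}(c,i)\big). \tag{1}$$

The automaton $A$ moves through the states *new*, *valid*, *stale*, *error* on these three events, in this order, and loops otherwise. When the bug occurs, a developer needs the objects involved and an *error trace*, which lists the last few relevant transitions.

Grigore and Kiefer [17] showed that error traces cost only constant time per transition, using a data structure called a tree buffer. Their monitor, however, takes a transition for every active configuration. In (1), a single *update* may invalidate a million iterators, and the monitor then takes a million transitions. They also left open how to provide error traces for quantified event automata [6]. Behind both issues lies one question: which properties with data can be monitored in real time at all?

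We answer this question in terms of how a specification uses its variables.

1. Every *hierarchical* specification has a monitor with constant worst-case time per event (Theorem 5). Quantifiers may alternate, and may occur inside temporal operators. The monitor supplies witnesses and error traces, and its time per event does not depend on the length of the traces.
2. Every other use of variables rules out real time for some choice of automata, even if only verdicts are required (Theorem 6).
3. A quantified event automaton of *width* $w$ can be monitored in $O(n^w)$ time per event. For trace slicing with error traces, this exponent is optimal on pointer machines, for every signature (Theorem 8).

The closest earlier algorithm is due to Decker et al. [13]. It monitors hierarchically organized objects in logarithmic worst-case time and inverse-Ackermann amortized time per event. The closest dichotomy, by Berkholz et al. [8], concerns database queries without temporal operators, and its lower bounds are conditional. Section 6 gives details.

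**Monitoring without Visiting.** Consider (1) and the stream

$$\mathit{create}(c,1),\ \mathit{create}(c,2),\ \mathit{update}(c),\ \mathit{create}(c,3),\ \mathit{next}(c,1).$$

After two events, the record for $c$ holds iterators 1 and 2 in a list labeled *valid*. Each iterator has a *bookmark* in a *journal* that belongs to $c$. On the third event, the monitor relabels the list as *stale* and appends one entry to the journal. It visits no iterator. The fourth event starts a new *valid* list.

On the fifth event, the monitor asks the journal for the net effect of all entries since the bookmark of iterator 1. The answer says that *valid* became *stale* at time 3. The monitor now moves this iterator to *error*, and can report the transitions taken at times 1, 3 and 5.

Three difficulties remain. The journal must answer in constant time. The traces must be shared between objects, and yet be discarded when they are too old. Finally, with nested quantifiers, objects that are not visited still influence one another.

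## 2 Specifications and Monitors

An *event* has the form $e(v_1,\dots,v_r)$, where $e$ is a name and the values $v_i$ belong to $[n]=\{1,\dots,n\}$. One event arrives at each time $t=1,2,\dots$. *Formulas* are given by

$$\varphi ::= e(x_1,\dots,x_r)\ \mid\ A(\varphi_1,\dots,\varphi_m)\ \mid\ \exists Y\,\varphi .$$

Here $A$ is a deterministic finite automaton over $\{0,1\}^m$, some of whose transitions are marked *relevant*. The *block* $Y$ is a nonempty set of variables. Every variable is bound only once and occurs in the body of its quantifier. The body of a quantifier is always an automaton application: adjacent blocks are merged, and a bare atom is wrapped in an automaton that copies its argument. Subformulas and automata are always understood as occurrences. A *specification* is a formula without free variables.

Fix a time $t$ and a valuation $\nu$ of the free variables. An atom is true if the current event is $e(\nu(x_1),\dots,\nu(x_r))$. In $A(\varphi_1,\dots,\varphi_m)$, the automaton reads the truth values of its arguments at times $1,\dots,t$, and the formula is true if this run ends in an accepting state. Quantifiers range over $[n]$.

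The Boolean connectives and the operators *previously*, *once* and *since* are small automata. Thus we capture first-order past-time temporal logic over events [12,18], and we can write $\forall$ for $\neg\exists\neg$.

A *monitor* has a parameter $h\ge1$ and supports three operations.

- $\mathrm{STEP}(\mathit{event})$ reads an event and returns the *verdict*, which is the truth value of the specification.
- $\mathrm{WITNESS}(\exists Y\psi,\nu)$ returns values for $Y$ that make $\psi$ true now, if there are any.
- $\mathrm{HISTORY}(A,\nu)$ returns the last $h$ relevant transitions in the run of $A$ under $\nu$, with their times, or all of them if there are fewer.

A witness may contain the symbol $*$. It stands for any value that has not occurred in that position together with the values chosen before it. HISTORY accepts $*$ too.

We use a word RAM in which a word holds a value or a time. The specification is fixed. Hidden constants may depend on it, but not on $n$, $h$ or the stream. The naive monitor updates one automaton state per valuation, which takes $n^k$ time per event for $k$ variables.

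A specification is *hierarchical* if each subformula $\exists Y\psi$ satisfies two conditions.

- **(H1)** Every atom that contains a variable of $Y$ contains all variables that are free in $\exists Y\psi$.
- **(H2)** For $x,y\in Y$, either every atom that contains $x$ contains $y$, or every atom that contains $y$ contains $x$.

These conditions depend only on the *skeleton* of the specification, obtained by forgetting the automata and giving each atom its own name.

A *quantified event automaton* (QEA) is a specification

$$Q_1Y_1\cdots Q_rY_r\;A(\alpha_1,\dots,\alpha_m).$$

Here the quantifiers $Q_i\in\{\exists,\forall\}$ alternate, the atoms $\alpha_j$ have different names, and $A$ has an irrelevant loop on the zero vector at each state. So $A$ reads just the events that match the valuation. These are the deterministic QEAs of [6] without unquantified variables; Section 5 treats their quantifier ranges. The case $r=1$ is *trace slicing* [21].

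The *signature* of a QEA consists of its quantifier prefix and the family $\mathcal S$ of the variable sets of its atoms. Order the variables linearly, keeping the blocks in their given order. Let ${\downarrow}S$ be the shortest initial segment that contains $S$. The *width* of the signature is

$$w=\min_{\text{orders}}\ \max_{S\in\mathcal S}\ |{\downarrow}S\setminus S| .$$

A QEA is hierarchical exactly when its width is 0. For example, (1) has width 0.

## 3 Time Efficient Algorithms

Fix a hierarchical specification. We first show that the objects not mentioned by an event behave like a finite-state system. We then describe two data structures, and combine them into a monitor. Proofs are in Appendix A.

### 3.1 Types and Summaries

Split each block into single quantifiers, putting variables that occur in more atoms further outside. By (H2), condition (H1) holds for each new quantifier.

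For a subformula $\exists y\,\psi$, let $P(y)$ be the set of free variables of $\psi$. The *parent* of $y$ is the innermost variable that is free in $\exists y\,\psi$, or $\bot$ if there is none. Put $P(\bot)=\emptyset$. The variables and $\bot$ form a tree, whose vertices we call *sorts*.

**Lemma 1.** *The set $P(y)$ consists of the variables on the path from $\bot$ to $y$. The free variables of every subformula form a set $P(y)$ for some sort $y$.*

We say that the subformula *lives at* $y$. The arguments of an automaton live at its sort or at ancestors of that sort. In $\exists y\,\psi$, the body lives at $y$ and the whole formula lives at the parent of $y$.

A *node* of sort $y$ is a valuation of $P(y)$. Nodes form a tree under restriction, so a node has $n$ children of each child sort. An event *touches* the root, every node at which it makes an atom true, and the ancestors of these nodes. It touches $O(1)$ nodes.

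The *local state* of a node consists of the automaton states and the truth values of the subformulas that live at its sort. At time 0 we take the truth values to be false. The *type* of a node consists of its local state and, for each child sort, the set of types of its children of that sort. There are finitely many types, and their number does not depend on $n$.

The *input* of a node at time $t$ consists of the truth values, at time $t$, of all subformulas at its proper ancestors.

**Lemma 2.** *Suppose that a node is not touched at time $t$. Then its new type and the transitions of its automata are fixed functions of its old type and its input. The truth value of a subformula $\chi$ at the node uses only those entries of the input that belong to subformulas of $\chi$.*

A *thread* of sort $y$ is a tuple $(\tau_0,\dots,\tau_j;A)$. The $\tau_i$ are types along a downward path of sorts that starts at $y$, and $A$ is either a blank or an automaton that lives at the last of these sorts. An input of sort $y$ acts on a thread by Lemma 2. It updates $\tau_0$, which determines the input for $\tau_1$, and so on. The action *outputs* the transition of $A$ with the current time, if that transition is relevant.

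The *summary* of a sequence of inputs is a pair $(f,g)$. For each thread $\sigma$, it gives the resulting thread $f(\sigma)$ and the sequence $g(\sigma)$ of outputs, which we call a *trace*. Summaries compose:

$$(f,g)\cdot(f',g')=\big(f'\circ f,\ \ \sigma\mapsto g(\sigma)\,g'(f(\sigma))\big).$$

Suppose that a node has type $\tau$ and then stays untouched during an interval, in which its inputs have summary $s$. The threads $(\tau;A)$ give its final type and the relevant transitions of its automata. The longer threads that begin with $\tau$ give, for each child sort $y$, the summary of the inputs of its children of sort $y$. We call this summary $s[\tau,y]$.

### 3.2 Journals

A *journal* stores a growing sequence of summaries of one sort. We can append a summary, place a bookmark at the current end, and release a bookmark. The query $\mathrm{SINCE}(b)$ returns the product of the summaries appended after bookmark $b$.

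Each bookmark starts a *live group*, which holds the identity summary. Appending $s$ multiplies the summary of each live group by $s$. Whenever several live groups have the same function $f$, all but the oldest *retire* into the oldest. A retired group keeps its last summary, a pointer to that oldest group, and the lengths of the latter's traces at that moment.

SINCE follows the pointers from the bookmark's group, and joins the pieces of traces that it finds on the way. Retiring by age keeps this path short.

**Lemma 3.** *Each journal operation takes $O(1)$ time and $O(1)$ operations on traces. Apart from the contents of its traces, a journal uses $O(1)$ words per unreleased bookmark, plus $O(1)$.*

### 3.3 Catenable Trace Buffers

A tree buffer extends a history by one item at a time. Journals need more: they concatenate whole traces and drop prefixes.

Define the *nesting* of a trace from the way it was built. Traces created with at most one item have nesting 0. Dropping a prefix preserves nesting. The concatenation $xy$ has nesting $\max\{\mathrm{nest}(x),\,1+\mathrm{nest}(y)\}$.

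**Lemma 4.** *Suppose that a program holds at most $R$ traces at a time, all of nesting $O(1)$. Then the following operations take $O(1)$ worst-case time: creating a trace with at most one item, copying, concatenating, dropping a prefix of given length, and finding the length. The last $h$ items of a trace can be listed in $O(h)$ time. The memory used is $O(hR)$.*

### 3.4 The Real-Time Algorithm

A node is *explicit* if it is the root or has been touched. We store the explicit nodes, and find them through a dictionary. Each stores its type and one trace for each of its automata. These may be out of date.

For each child sort $y$, an explicit node $u$ also stores:

- a journal, in which each explicit child of sort $y$ has a bookmark;
- for each type, a doubly linked list of the explicit children of sort $y$ with that type;
- the number of its explicit children of sort $y$;
- a *default* child, which stands for all never-touched children of sort $y$.

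A default node has a type, traces, and default children only. Hence it carries a subtree of constant size. The algorithm follows.

```
APPLY(u, s)
  τ := type(u)
  update type(u) and extend the traces of u, using τ and s
  for each child sort y:  BROADCAST(u, y, s[τ,y])

BROADCAST(u, y, s)
  if u is explicit
    append s to the journal of (u,y)
    relabel the lists of (u,y) as s maps types,
      concatenating lists that get the same label
  APPLY(default child of (u,y), s)

SYNC(v)
  s := SINCE(bookmark of v);  replace the bookmark by a new one
  APPLY(v, s)

STEP(event)
1 for each touched node v other than the root, top-down
    if v is explicit
      SYNC(v);  release its bookmark;  remove v from its list
    else create v as a copy of its default sibling
2 for each subformula χ, from small to large
    evaluate χ at the touched nodes of its sort
3 for each touched node u and each child sort y
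    BROADCAST(u, y, summary of the one new input)
4 for each touched node u, bottom-up
    recompute type(u)
    unless u is the root, put u in its list and give it a bookmark
5 return the value of the specification at the root
```

In line 2, an atom is compared with the event. An automaton takes one transition, which is added to its trace if relevant. A formula $\exists y\,\psi$ at $u$ is the disjunction of $\psi$ over three kinds of children:

- the touched children;
- one child of each type whose list is nonempty;
- the default child, if $u$ has fewer than $n$ explicit children of sort $y$.

For the last two kinds, the value of $\psi$ comes from Lemma 2.

HISTORY and WITNESS first call SYNC on the explicit nodes of the path to $\nu$, top-down. If the path leaves the explicit nodes, they continue through default nodes. HISTORY then lists the stored trace. WITNESS picks a child whose type says that the body is true, and repeats this for each variable of the block.

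**Theorem 5.** *Every hierarchical specification has a monitor in which STEP and WITNESS take $O(1)$ worst-case time and HISTORY takes $O(h)$ time. After reading $N\ge1$ distinct events, it uses $O(hN)$ words and one dictionary with $O(N)$ keys. Each operation accesses the dictionary $O(1)$ times.*

The keys are tuples of values. Direct addressing in $n^{O(1)}$ words of uninitialized memory makes the time bounds deterministic. Real-time hashing [14] needs only $O(N)$ words, and gives the same bounds with high probability.

## 4 Lower Bounds

### 4.1 The Dichotomy

In the *cell-probe model*, only memory accesses are charged, so its lower bounds hold on a RAM. We take cells of $O(\log n)$ bits and streams of polynomial length.

**Theorem 6.** *(a) Every non-hierarchical skeleton can be filled with automata so that every deterministic monitor needs $\Omega(\log n/\log\log n)$ cell probes for some event. (b) Every signature of positive width has a QEA with the same lower bound. Both statements hold for monitors that return only verdicts.*

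Together with Theorem 5, this gives the dichotomy. All specifications with a given skeleton, or all QEAs with a given signature, have real-time monitors if and only if that skeleton or signature is hierarchical.

A particular non-hierarchical specification may still be easy, for instance because it is always false. No algorithm can recognize all such cases.

**Proposition 7.** *It is undecidable whether the verdicts of a given specification can be computed in constant time per event.*

### 4.2 The Exact Exponent

For a polynomial lower bound we use the standard pointer model for reporting problems [11]. The memory of a *pointer monitor* is a directed graph of bounded out-degree. It starts with $O(1)$ vertices and grows by at most one vertex per unit of time. A vertex holds at most one reportable time stamp, together with any auxiliary information. HISTORY starts at a root and follows arcs. It must visit a vertex holding each time stamp that it reports, and only visits are charged.

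Tree buffers fit this model. So does our monitor, if its dictionary is a balanced search tree.

**Theorem 8.** *Consider a signature of width $w$.*

*(a) Every QEA with this signature has a monitor with $O(n^w)$ worst-case time per event and $O(h)$ time for HISTORY. It also has a pointer monitor with bounds $O(n^w\log n)$ and $O(h+\log n)$.*

*(b) Suppose that the prefix is a single block and $w\ge1$. Then some QEA with this signature has the following property. If $\log n\le h\le n^{o(1)}$, every pointer monitor that answers HISTORY in $O(h)$ time needs $n^{w-o(1)}$ time per event, even amortized.*

For example, $k$ variables that occur only in unary events give width $k-1$. The sets $\{c,i\},\{c\},\{i\}$ give width 1.

## 5 Applications

**Iterators.** Real programs emit $\mathit{next}(i)$ rather than $\mathit{next}(c,i)$, which gives a signature of width 1. If each iterator is created once, the monitor can remember its collection and add it to each *next* event. This does not change the runs of the automaton in (1), since a pair that was never created stays in state *new*. So this property has a real-time monitor with error traces. The same rewriting handles longer ownership chains, such as map, key set, iterator.

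**Quantifiers inside temporal operators.** Let $\mathit{busy}(p,c)$ abbreviate

$$\neg\big(\mathit{release}(p,c)\vee \mathit{flush}(p)\vee \mathit{reboot}\big)\ \text{ since }\ \mathit{acquire}(p,c).$$

The specification

$$\exists p\,\Big(\mathit{grow}(p)\wedge\neg\big((\exists c\ \mathit{busy}(p,c))\text{ since }\mathit{warn}(p)\big)\Big)$$

detects a connection pool that grows without having been busy ever since a warning. It is hierarchical, so it has a real-time monitor, although one *reboot* affects every connection of every pool.

**Growing ranges.** In [6], a variable ranges over the values seen for it so far. Theorem 5 holds for this semantics too. Keep the type of each default child as a separate part of its parent's type, with a flag that says whether it stands for any value. Add to the input one bit per variable, saying whether its range has just grown. At an untouched node, growth sets the flag. At a touched node, the flag is recomputed by comparing the number of explicit children with the size of the range. Lemma 2 and the algorithm then apply as before.

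## 6 Conclusions, Related Work, and Future Work

Hierarchical nesting is exactly the restriction on variables that guarantees real-time monitoring. Under this restriction, witnesses and error traces add only a constant factor to the time per event. This answers the question of [17] for deterministic finite-state QEAs.

Monitors for trace slicing [21] and QEAs [6] update the instances that an event affects. Monitors for first-order temporal logic manipulate relations or decision diagrams [7,12,18]. In both cases the worst-case time per event grows with the data. Decker et al. [13] avoid visiting instances by grouping them in union-find structures along an object hierarchy, and our lazy updates follow the same idea. To our knowledge, constant worst-case time, the treatment of nested quantifiers and error traces, and the lower bounds are new.

Hierarchical conditions come from database theory. Berkholz et al. [8] use one to characterize, under complexity conjectures, classes of conjunctive queries with constant update time. Our width resembles the dynamic width of Kara et al. [19]. Pinto and Riveros [20] bring hierarchical queries to complex event recognition. Several fine-grained conjectures have recently been refuted [3,15], which is one reason to seek unconditional bounds.

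Our tools also have predecessors. Merging runs by age, so that a run is handed over only a bounded number of times, is close to techniques of Bojańczyk and Parys [9] and Grez et al. [16]. Trace buffers combine ropes [10] with a snapshot collector in the style of Yuasa [23]. Theorem 6 rests on the marked ancestor problem [4], which was used for dynamic query evaluation in [5]. The counting argument for Theorem 8 follows Chazelle [11] and Afshani [1]; see [2] for set intersection.

Several limits remain. The constants in Theorem 5 grow as a tower of exponentials in the quantifier depth, and we have not implemented the algorithm. Our polynomial lower bound concerns pointer monitors with error traces. For verdicts on a RAM we have only Theorem 6 and the reduction at the end of Appendix A. We do not treat registers that are overwritten during a run, as in taint tracking, or the question of [17] about alternating automata.

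## References

1. P. Afshani. Improved pointer machine and I/O lower bounds for simplex range reporting and related problems. SoCG 2012.
2. P. Afshani, J. S. Nielsen. Data structure lower bounds for document indexing problems. ICALP 2016.
3. J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
4. S. Alstrup, T. Husfeldt, T. Rauhe. Marked ancestor problems. FOCS 1998.
5. A. Amarilli, P. Bourhis, S. Mengel, M. Niewerth. Enumeration on trees with tractable combined complexity and efficient updates. PODS 2019.
6. H. Barringer, Y. Falcone, K. Havelund, G. Reger, D. Rydeheard. Quantified event automata: towards expressive and efficient runtime monitors. FM 2012.
7. D. Basin, F. Klaedtke, S. Müller, E. Zălinescu. Monitoring metric first-order temporal properties. J. ACM, 2015.
8. C. Berkholz, J. Keppeler, N. Schweikardt. Answering conjunctive queries under updates. PODS 2017.
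9. M. Bojańczyk, P. Parys. XPath evaluation in linear time. J. ACM, 2011.
10. H.-J. Boehm, R. Atkinson, M. Plass. Ropes: an alternative to strings. Software: Practice and Experience, 1995.
11. B. Chazelle. Lower bounds for orthogonal range searching I: the reporting case. J. ACM, 1990.
12. J. Chomicki. Efficient checking of temporal integrity constraints using bounded history encoding. ACM TODS, 1995.
13. N. Decker, J. Harder, T. Scheffel, M. Schmitz, D. Thoma. Runtime monitoring with union-find structures. TACAS 2016.
14. M. Dietzfelbinger, F. Meyer auf der Heide. A new universal class of hash functions and dynamic hashing in real time. ICALP 1990.
15. N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880.
16. A. Grez, F. Mazowiecki, M. Pilipczuk, G. Puppis, C. Riveros. Dynamic data structures for timed automata acceptance. Algorithmica, 2022.
17. R. Grigore, S. Kiefer. Tree buffers. CAV 2015; arXiv:1504.04757.
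18. K. Havelund, D. Peled, D. Ulus. First order temporal logic monitoring with BDDs. FMCAD 2017.
19. A. Kara, M. Nikolic, D. Olteanu, H. Zhang. Trade-offs in static and dynamic evaluation of hierarchical queries. PODS 2020.
20. D. Pinto, C. Riveros. Complex event recognition meets hierarchical conjunctive queries. PODS 2024.
21. G. Roşu, F. Chen. Semantics and algorithms for parametric monitoring. LMCS, 2012; arXiv:1112.5761.
22. B. Trakhtenbrot. The impossibility of an algorithm for the decision problem on finite classes. Doklady AN SSSR, 1950.
23. T. Yuasa. Real-time garbage collection on general-purpose machines. J. Systems and Software, 1990.

## A Proofs

### A.1 Proof of Theorem 5

*Proof of Lemma 1.* A subformula without free variables lives at $\bot$. Otherwise, let $y$ be the innermost free variable of the subformula $\chi$. Some atom of $\chi$ contains $y$. By (H1), it contains all of $P(y)$. These variables are bound outside $\chi$, so they are free in $\chi$. Conversely, every other free variable of $\chi$ is bound outside the quantifier of $y$, so it belongs to $P(y)$. This proves the second claim.

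Apply that claim to $\exists y\,\psi$. It gives $P(y)=P(\text{parent of }y)\cup\{y\}$, and the first claim follows by induction. ∎

*Proof of Lemma 2.* All descendants of an untouched node are untouched. We first define the truth value of $\chi$ at an untouched node, by induction on $\chi$.

- An atom is false.
- For an automaton application, each argument lives either at the node's sort, where induction applies, or at a proper ancestor, where it is an entry of the input. The old state is part of the type. So the transition and the truth value are determined.
- For $\exists y\,\psi$, take the disjunction of the values of $\psi$ over the old types of the children of sort $y$. By induction, these values need only the entries of the children's input that belong to subformulas of $\psi$. Each such entry is either in the node's own input, or is the value of a smaller subformula at the node.

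This determines the new local state, and hence the whole input of the children. The new type now follows by induction on sorts, starting at the leaves. The definitions make sense for every type and input, whether or not they occur together in a run. ∎

*Proof of Lemma 3.* Let $\mu$ be the number of functions from threads to threads. Between operations there are at most $\mu$ live groups. So appending and placing a bookmark take $O(1)$ operations.

The *rank* of a live group is the number of older live groups. It is at most $\mu$, and it never increases. A group retires into a group of smaller rank. Hence any path $G_0,G_1,\dots,G_m$ of pointers has $m\le\mu$.

Let $G_0$ be the group of a bookmark and let $G_m$ be live. Write $(f_i,g_i)$ for the summary stored in $G_i$. Write $\ell_i(\sigma)$ for the length of the trace of $G_{i+1}$ for $\sigma$ at the moment when $G_i$ retired. At that moment, both groups mapped $\sigma$ to the same thread. From then on, they would have produced the same threads and outputs. By induction along the path, the function since the bookmark is $f_m$, and the trace for $\sigma$ is

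$$g_0(\sigma)\,d_1\cdots d_m,\qquad d_i=g_i(\sigma)\text{ without its first }\ell_{i-1}(\sigma)\text{ items}. \tag{2}$$

We evaluate (2) from left to right.

Each group counts the bookmarks and groups that point to it, and is deleted when this count is zero. A release deletes at most $\mu+1$ groups. Every remaining group lies on the path of some bookmark, which gives the space bound. ∎

*Proof of Lemma 4.* A nonempty trace is represented by a *handle* $(z,\ell)$, which denotes the last $\ell$ items of the sequence of the *cell* $z$. There are three kinds of cells:

- a *leaf* holds one item;
- a *pair* holds two handles of nonempty traces, and denotes their concatenation;
- a *flat* cell holds a linked list of the last $h$ items of its sequence, latest first, or of all items if there are fewer.

Concatenation creates a pair, unless an operand is empty. Dropping a prefix decreases $\ell$. Both take constant time.

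To list the last $b\le\min\{h,\ell\}$ items backwards, read them directly from a leaf or a flat cell. At a pair, list up to $b$ items of the right handle, and continue with the left handle if more are needed. No cell is asked for more than $h$ items, so flat cells contain all that is needed.

Charge each visited pair to the first item listed from its right handle. The pairs charged to one item form a chain of right children, whose length is at most the nesting. Hence listing takes $O(b)$ time.

It remains to reclaim memory. Call the places where the program keeps handles *registers*. A collector works in rounds. It begins a round by declaring all cells *old*, and then does the following.

1. It scans the registers that existed at the start, and collects their cells in a set $W$. A register that is about to be overwritten or deleted is scanned first. Thus $W$ consists of the cells that registers pointed to at the start.
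2. It makes each cell of $W$ flat, by listing its last items and then overwriting the cell.
3. It frees the old cells outside $W$.

Registers and cells are kept in linked lists, and cells carry round numbers, so starting a round takes constant time.

The program obtains pointers to cells only by creating cells or by reading registers. Therefore, throughout the round, registers and new cells point only to new cells and to cells of $W$. After step 2, the cells of $W$ point to no cells. So step 3 is safe. Flattening does not lengthen any chain of right children.

Let $M$ be the memory in use at the start of a round. The round takes $O(hR+M)$ steps. Each program operation allocates $O(1)$ words. We run a sufficiently large constant number of collector steps per operation, so that the program allocates at most $(hR+M)/2$ words during the round. The next round then starts with at most $M/2+O(hR)$ words. By induction, the memory is always $O(hR)$. ∎

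*Proof of Theorem 5.* For the analysis, give each explicit node $u$ a time $c(u)$. The root has the current time, and no node has a later time than its parent. We maintain three invariants.

- **(I1)** The node $u$ has not been touched after $c(u)$. Its type and traces, and those of its default subtrees, are correct for time $c(u)$.
- **(I2)** For each explicit child $v$ of $u$, SINCE applied to the bookmark of $v$ gives the summary of the inputs of $v$ at times $c(v)+1,\dots,c(u)$.
- **(I3)** The lists of $u$ group its explicit children by their types at time $c(u)$.

The invariants hold initially, when only the root is explicit. Never-touched siblings of the same sort start with the same type and receive the same inputs. By Lemma 2, one default child describes all of them.

Consider $\mathrm{SYNC}(v)$ when the parent of $v$ is up to date. By (I2), the summary $s$ covers all times after $c(v)$. By (I1), neither $v$ nor its descendants were touched at those times. So APPLY computes the current type and traces of $v$, and $s[\tau,y]$ summarizes the inputs of its children of sort $y$. BROADCAST then brings the journals, lists and default subtrees of $v$ up to date. We may set $c(v)$ to the current time, and the invariants hold.

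Now consider STEP. After line 1, each touched node is correct for the previous time, and its lists contain exactly its untouched explicit children.

Line 2 is correct by induction on $\chi$. The only case to check is $\exists y\,\psi$. The three kinds of children cover all $n$ values. By Lemma 2, the value of $\psi$ at an untouched child needs only its old type and the values of subformulas of $\psi$ at its ancestors. Those ancestors are touched, and those values have already been computed.

Line 3 advances the lists, journals and default subtrees by one time step. Line 4 computes the new types from the same three kinds of children, and restores (I2) and (I3) for the touched nodes. So the invariants hold at the new time, and the verdict is correct. The answers of HISTORY and WITNESS are correct by (I1) and (I3).

Apart from the final listing in HISTORY, each operation visits $O(1)$ nodes and performs $O(1)$ journal, list and trace operations. There are $O(N)$ stored nodes and bookmarks. By Lemma 3, the monitor holds $O(N)$ traces.

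To apply Lemma 4, we must bound the nesting. We claim that summaries broadcast at an explicit node of depth $i$ have traces of nesting at most $2i$. Summaries of one input have nesting 0, which settles the root. If the claim holds at depth $i$, the groups of the journals there have nesting at most $2i+1$. The products (2) then have nesting at most $2i+2$, and these supply all other broadcasts at depth $i+1$. Finally, the trace stored for an automaton at a node is only ever extended on the right, by one item or by a trace from such a summary. So all nestings are $O(1)$, and Lemma 4 gives the stated bounds. ∎

### A.2 Proof of Theorem 6

We use the following result of Alstrup, Husfeldt and Rauhe [4]. Consider a rooted tree with $n$ nodes, which may be preprocessed arbitrarily. An update marks or unmarks a node, and a query asks whether a given node has a marked ancestor. With cells of $O(\log n)$ bits, every deterministic data structure for this problem takes $\Omega(\log n/\log\log n)$ probes for some operation, on some tree and some operation sequence of polynomial length.

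Both parts simulate each such operation by $O(1)$ events, after a setup of polynomial length.

**The common gadget.** Suppose that an automaton sees events from two sources. Source $\alpha$ contains the variable $x$, and possibly $y$. Source $\beta$ contains $y$ but not $x$. In the events below, all other variables get the value 1, and a value for $y$ is omitted if the source lacks $y$.

The automaton keeps three bits $o,\ell,\mu$, initially 0, and obeys four commands:

- *open*, from $\beta$, sets $o$;
- *link*, from $\alpha$, sets $\ell$ if $o$ is set;
- *close*, from $\beta$, clears $o$;
- *flip*, from $\beta$, negates $\mu$.

Identify tree nodes with values. For each tree node $v$ and each ancestor $u$ of $v$, the setup sends

$$\mathit{open}(y{=}u),\quad \mathit{link}(x{=}v,\,y{=}u),\quad \mathit{close}(y{=}u).$$

A change to the mark of $u$ is sent as $\mathit{flip}(y{=}u)$.

Under any valuation $\nu$, if $\ell=\mu=1$ then $\nu(y)$ is a marked ancestor of $\nu(x)$. The converse holds when all other variables have the value 1. Queries will use a fifth command, *ask*, from $\alpha$.

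**Part (a).** Let $\exists Y\psi$ violate (H1) or (H2).

- If (H1) fails, choose $y\in Y$, a variable $x$ free in $\exists Y\psi$, an atom $\beta$ that contains $y$ but not $x$, and an atom $\alpha$ of $\psi$ that contains $x$.
- If (H2) fails, choose $x,y\in Y$, an atom $\alpha$ that contains $x$ but not $y$, and an atom $\beta$ that contains $y$ but not $x$.

Let $B$ be the lowest automaton above both atoms. It lies within $\psi$. Let every other automaton on the paths from $\alpha$ and $\beta$ to the top copy its argument on that path. The remaining automata are arbitrary. The quantifiers on the paths are existential, so $B$ sees exactly the $\alpha$- and $\beta$-events that agree with its valuation.

To encode commands, divide time into rounds of six slots, which $B$ counts. Slots 1 to 5 are for *open*, *link*, *close*, *flip* and *ask*. Unused slots, including slot 6, are filled with an event whose name occurs in no atom. The query for $v$ is a round containing just $\mathit{ask}(x{=}v,\,y{=}1)$.

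If $\alpha$ does not contain $y$, let $B$ accept exactly when it sees *ask* and $\ell=\mu=1$. The verdict in slot 5 answers the query.

If $\alpha$ contains $y$, then we are in the case where (H1) fails. So $x$ is bound by a block outside $Y$. Let $C$ be the automaton that forms the body of that block. Let $B$ accept in slot 5 if it sees *ask*, and in slot 6 if $\ell=\mu=1$. Change $C$ so that it accepts when its argument on the path was true in both of the last two steps.

If $C$ accepts in slot 6, then slot 5 shows that $x=v$, and slot 6 shows that $v$ has a marked ancestor. Conversely, if $v$ has a marked ancestor, then $C$ accepts for $x=v$ with all its other variables equal to 1. So the verdict in slot 6 answers the query.

**Part (b).** Here each command gets its own event name, so no clock is needed. Unused sets of the signature get names on which the automaton loops.

If (H2) fails, choose $x,y$ in one block, and sets $\alpha\ni x$ and $\beta\ni y$ with $y\notin\alpha$ and $x\notin\beta$.

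Otherwise (H1) fails. By transitivity, it fails for two adjacent blocks. So there are $x$ in one block, $y$ in the next, and a set $\beta$ that contains $y$ but not $x$. Let $\alpha$ be any set that contains $x$.

Complementing the automaton and dualizing all quantifiers negates the verdict. We may therefore assume that $y$ is existential.

First we neutralize every variable $z\notin\{x,y\}$. Take a new event name on a set that contains $z$. The setup sends all events with this name in which $z=1$. Thus the automaton learns which of these variables differ from 1. If some do, it accepts exactly when the first of them in the prefix is universal. In the evaluation game of the prefix, the first player to choose a value other than 1 for such a variable then loses. So the verdict is the same as if these variables were fixed to 1.

Let *ask* negate a further bit $s$. A query sends *ask*, reads the verdict, and sends the same *ask* again.

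If $x$ and $y$ are in the same block, then $y\notin\alpha$. The query sends $\mathit{ask}(x{=}v)$, and the automaton accepts when $s=\ell=\mu=1$. The verdict answers the query.

Otherwise the remaining prefix is $\forall x\,\exists y$. Reserve a value $u_0$ that is not a tree node. One more setup event from $\beta$, with $y=u_0$, sets a bit $d$. The query sends $\mathit{ask}(x{=}v,\,y{=}u_0)$, and the automaton accepts when

$$(d\wedge\neg s)\vee(\ell\wedge\mu).$$

For every $x\ne v$, the value $y=u_0$ satisfies the first disjunct. For $x=v$, no value of $y$ does. So the verdict is true exactly when $v$ has a marked ancestor. ∎

### A.3 Proof of Proposition 7

It is undecidable whether a relational first-order sentence $\chi$ without equality has a finite model [22]. Relativize the quantifiers of $\chi$ to a new unary predicate $U$, and add the conjunct $\exists x\,U(x)$. Replace each atom by *once* applied to an event of the same name. Conjoin the result with a hard specification from Theorem 6(b) that uses different names and variables.

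If $\chi$ has no finite model, the verdict is always false. If it has one, then for all large $n$ a fixed prefix of events lists that model. After this prefix, the verdicts on the streams of Theorem 6(b) are those of the hard specification. So constant time is possible exactly when $\chi$ has no finite model. ∎

### A.4 Proof of Theorem 8

For part (a), choose an order that attains the width. Replace each atom with variable set $S$ by one with variable set ${\downarrow}S$. The new QEA is hierarchical. Replace each event by its at most $n^w$ extensions to ${\downarrow}S$, all carrying the original time stamp.

A valuation matches one extension if it matched the original event, and none otherwise. Since the automaton has an irrelevant loop on the zero vector, verdicts and error traces are unchanged. Now apply Theorem 5. On a pointer machine, each dictionary access costs $O(\log n)$.

For part (b), we first extract an obstruction from the width.

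**Lemma 9.** *If a single-block signature has width $w\ge1$, then some nonempty set $Y$ of variables is a union of sets $S_1,\dots,S_r\in\mathcal S$ with $|S_i|\le|Y|-w$ for all $i$.*

*Proof.* We try to build an order from its end. Start with $Y$ equal to the set of all variables. Suppose that some $y\in Y$ satisfies $|Y\setminus S|<w$ for every $S\in\mathcal S$ with $y\in S\subseteq Y$. Then put $y$ in the last free position, remove it from $Y$, and repeat.

Suppose that all variables get removed. For every nonempty $S\in\mathcal S$, we had $Y={\downarrow}S$ when the last variable of $S$ in the order was chosen. So the order has width less than $w$, which is impossible.

Hence the process stops at a nonempty $Y$. Each of its variables lies in some $S\in\mathcal S$ with $S\subseteq Y$ and $|Y\setminus S|\ge w$. ∎

**The automaton.** Take $Y$ and $S_1,\dots,S_r$ from Lemma 9, and put $k=|Y|$. Use a name $e_i$ on each $S_i$, and a name *reset* on $S_1$. The automaton has states $0,\dots,r$ and starts in 0. The event $e_i$ moves it from $i-1$ to $i$, and *reset* moves it to 0. All other transitions, including those for the other sets of the signature, are loops. Only the move from $r-1$ to $r$ is relevant.

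**The stream.** Choose a prime $p$ with $h/2\le p\le h$, and put $b=\lfloor\log_p n\rfloor$. For large $n$ we have

$$1\le b\le p,\qquad b=o(\log n),\qquad p^b\ge n/p=n^{1-o(1)}.$$

Identify $p^b$ of the values with the polynomials of degree less than $b$ over $\mathbb F_p$. Below we use only these values.

A *point* is a tuple $u=(z,(v_y)_{y\in Y})\in\mathbb F_p^{k+1}$. A partial valuation $\theta$ *fits* $u$ if the polynomial $\theta(y)$ takes the value $v_y$ at $z$, for each variable $y$ on which $\theta$ is defined.

The stream has one segment per point $u$. For $i=1,\dots,r$ in order, the segment contains the events $e_i(\theta)$ for all valuations $\theta$ of $S_i$ that fit $u$. It ends with $\mathit{reset}(\theta)$ for all valuations $\theta$ of $S_1$ that fit $u$. The length of the stream is at most

$$(r+1)\,p^{k+1}\,n^{k-w}=n^{k-w+o(1)}. \tag{3}$$

Consider a valuation $\nu$ of $Y$, with the other variables set to 1. Its run is in state 0 between segments. Since the $S_i$ cover $Y$, the run takes the relevant transition in the segment of $u$ exactly when $\nu$ fits $u$. There is one such point for each $z\in\mathbb F_p$. So HISTORY must report $p\le h$ time stamps.

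Any $b$ of these time stamps determine $\nu$. They identify $b$ segments, and thus give the values of each polynomial $\nu(y)$ at $b$ different arguments.

**Counting.** Let the memory graph have $M$ vertices at the end of the stream. We apply each query separately to this graph.

The query for $\nu$ visits $O(h)=O(p)$ of its vertices. They are spanned by a tree directed away from the root, which contains $p$ vertices holding the reported time stamps. Call these vertices *marked*.

An Euler tour of the tree has length $O(p)$. Order the marked vertices by their first visits, and form $\lfloor p/b\rfloor\ge p/(2b)$ groups of $b$ consecutive ones. The groups occupy disjoint parts of the tour, so one of them lies in a part of length $O(b)$. The vertices of that part form a directed subtree with $O(b)$ vertices, $b$ of which are marked. This marked subtree determines $\nu$.

A marked subtree can be described by its top vertex and $O(1)$ bits per vertex, which say which arcs are used and whether the vertex is marked. So there are at most $M\,2^{O(b)}$ such subtrees. There are $p^{bk}$ valuations. Therefore

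$$M\ \ge\ p^{bk}\,2^{-O(b)}\ =\ n^{k-o(1)}.$$

The monitor spent at least $M-O(1)$ time to create these vertices. Dividing by (3) gives $n^{w-o(1)}$ time per event. ∎

**A reduction for verdicts.** The same automaton gives evidence that the exponent $w$ is also needed on a RAM. The $k$-orthogonal-vectors problem has $k$ lists of $n$ vectors in $\{0,1\}^D$. It asks for one vector from each list such that no coordinate is 1 in all of them.

Let the variables of $Y$ index the lists, and assume by duality that the prefix is existential. Make state $r$ absorbing and the only rejecting state. Use one segment per coordinate, and say that $\theta$ fits the coordinate if all vectors selected by $\theta$ have a 1 there. The final verdict solves the problem, and the stream has length $O(Dn^{k-w})$.

Thus a verdict-only monitor with $O(n^{w-\varepsilon})$ time per event would solve $k$-orthogonal-vectors in $O(Dn^{k-\varepsilon})$ time. None of our theorems assumes that this is impossible.
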